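\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Conj}[Lemma]{Conjecture}
\newtheorem{Que}{Question}
\theoremstyle{definition}
\newtheorem{Defn}[Lemma]{Definition}
\newtheorem{Ex}[Lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{A Rational Plane Curve with Twenty Quadruple Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an irreducible complex plane curve of degree $17$ whose singularities are exactly $20$ ordinary quadruple points, and give its equation. This answers a question of Orevkov. The curve is the case $n=4$ of a series of rational curves of degree $n^2+1$ with $n^2+n$ ordinary $n$-fold points. We prove that such a curve, invariant under a homology of order $n$, exists if and only if $n\leq 4$. A mutation turns the problem into one about multiple fixed points of a composition of two rational functions. Fatou's theorem on parabolic basins bounds the number of these, and our curve attains the bound.
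\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\PP^2$ be an irreducible complex curve of degree $d$. An \emph{ordinary $n$-fold point} of $C$ is a point of multiplicity $n$ with $n$ distinct tangent lines. If $C$ has $s$ such points then the genus formula gives
\begin{equation}\label{eq:genus}
s\binom{n}{2}\leq\binom{d-1}{2}.
\end{equation}
When equality holds, $C$ is rational and has no other singularities. For $n=2$ this is the case for a general rational curve of any degree. For $n\geq3$ examples are much harder to produce. Dimca--Harbourne--Sticlaru~\cite{DHS} studied curves with many multiple points in connection with the Bounded Negativity Conjecture, and Orevkov~\cite{Ore} recently constructed a curve of degree $10$ with $12$ triple points. His construction can be set up for any multiplicity, and he raised the next case.

\begin{Que}[Orevkov~\cite{Ore}]\label{qu:main}
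Is there an irreducible plane curve of degree $17$ with $20$ ordinary quadruple points?
\end{Que}

We show in Theorem~\ref{thm:seventeen} that there is, and in Theorem~\ref{thm:classification} that the construction goes no further.

\subsection{Curves of type $n$}
Throughout, $n\geq2$ is an integer.

\begin{Defn}
A plane curve is \emph{of type $n$} if it is irreducible of degree $n^2+1$ and has $n^2+n$ ordinary $n$-fold points.
\end{Defn}

Since $(n^2+n)\binom n2=\binom{n^2}{2}$, a curve of type $n$ gives equality in~\eqref{eq:genus}. The curves of type $2$ are the rational quintics with six nodes. Orevkov's curve is of type $3$, and Question~\ref{qu:main} asks for a curve of type $4$.

A count of parameters shows why this case is delicate. Up to projective equivalence, rational curves of degree $d$ depend on $3d-9$ parameters, and an ordinary $n$-fold point should impose $n-2$ conditions. For a rational curve with only quadruple points this leaves
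\[
3d-9-\tfrac16(d-1)(d-2)
\]
parameters, and $17$ is the largest degree for which this number is non-negative. The count proves neither existence nor non-existence, and our arguments do not use it.

\subsection{Homology ansatz}
A \emph{homology of order $n$} is a projective transformation that in suitable coordinates takes the form
\[
[x:y:z]\mapsto[x:\zeta y:z],\qquad\text{$\zeta$ a primitive $n$th root of unity.}
\]
It fixes the \emph{centre} $[0:1:0]$ and every point of the \emph{axis} $\{y=0\}$. Orevkov looked for a curve of type $3$ invariant under a homology of order $3$. He passed to the quotient $\PP(1,3,1)$ and applied elementary transformations. This reduces the problem to finding smooth curves of bidegrees $(1,3)$ and $(3,1)$ in $\PP^1\times\PP^1$ that meet with multiplicity three at each of three points.

For $n=4$ one needs smooth curves of bidegrees $(1,4)$ and $(4,1)$ that meet with multiplicity four at each of four points. Orevkov considered pairs that are exchanged by reflection in the diagonal, and found by a Gr\"obner basis computation that there are no irreducible solutions. He did not consider $n\geq5$. We keep his reduction, but replace the reflection by the rotation $(x,w)\mapsto(w,-x)$ of order four. The resulting equations can be solved by hand.

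\subsection{Mutation}
We perform all of the elementary transformations at once, by a single substitution.

\begin{Lemma}\label{lem:mutation}
Let $G\in\CC[x,Y]$, and let $A,B\in\CC[x]$, where $B$ is non-zero and has simple roots. Then $G$ has multiplicity at least $n$ at $(\eta,-A(\eta))$ for every root $\eta$ of $B$ if and only if
\[
G^\flat(x,w):=B^{-n}\,G(x,Bw-A)
\]
is a polynomial.
\end{Lemma}

\begin{proof}
Write $G=\sum_iG_i(x)(Y+A)^i$, so that $G^\flat=\sum_iG_iB^{i-n}w^i$. The functions $x-\eta$ and $Y+A$ are local coordinates at $(\eta,-A(\eta))$. Both conditions therefore say that $B^{n-i}$ divides $G_i$ for all $i<n$.
\end{proof}

This divisibility condition says that the Laurent polynomial $u^{-n}G(x,u-A)$ admits a \emph{mutation} with factor $B$: see~\cite{ACGK} and~\cite[\S1.5]{CKPT}. We call $G^\flat$ the mutation of $G$.

\section{Contact Pairs and Invariant Curves}

In this section we carry out Orevkov's reduction for every $n$. We also prove that it accounts for all curves of type $n$ that are invariant under a homology of order $n$.

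The \emph{multiplicity} of a fixed point $\xi\in\CC$ of a rational function $R$ is the order of vanishing of $R(x)-x$ at $\xi$. This does not depend on the choice of coordinate, so it is also defined at $\infty$. A rational function of degree $e\geq2$ has $e+1$ fixed points on $\PP^1$, counted with multiplicity.

\begin{Defn}
An \emph{$n$-contact pair} is a pair $(f,g)$ of rational functions of degree $n$ such that $g\circ f$ has $n$ distinct fixed points of multiplicity exactly $n$. It is \emph{normalised} if:
\begin{enumerate}
\item\label{item:poles} $f$ has $n$ distinct poles in $\CC$;
\item\label{item:avoid} no pole of $f$ is a critical value of $g$ or a fixed point of $g\circ f$;
\item\label{item:infinity} $\infty$ is not a fixed point of $g\circ f$.
\end{enumerate}
\end{Defn}

For an $n$-contact pair, $g\circ f$ has exactly one further fixed point, and this point is simple.

Any $n$-contact pair can be normalised. Choose $w_\infty\in\PP^1$ that is not a critical value of $f$, and is not the image under $f$ of a critical value of $g$ or of a fixed point of $g\circ f$. Choose $x_\infty\notin f^{-1}(w_\infty)$ that is not fixed by $g\circ f$. If $\phi$ and $\psi$ are M\"obius transformations with $\phi(x_\infty)=\psi(w_\infty)=\infty$, then $(\psi\circ f\circ\phi^{-1},\phi\circ g\circ\psi^{-1})$ is normalised.

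\begin{Ex}\label{eg:two}
Let $f(x)=x^2$ and $g(w)=6w(w+2)/(w^2+13w+4)$. Then
\[
x-g(f(x))=\frac{x(x-1)^2(x-2)^2}{x^4+13x^2+4},
\]
so $(f,g)$ is a $2$-contact pair.
\end{Ex}

\begin{Ex}\label{eg:three}
The existence of $3$-contact pairs is due to Orevkov~\cite{Ore}. For a short example, take $f(x)=3x/(1+2x^3)$ and $g=f$. Each cube root of unity is a fixed point of $f$ at which $f'=-1$, and hence is a fixed point of $f\circ f$ of multiplicity at least three. The origin is also fixed. The multiplicities sum to ten, so those at the cube roots of unity are exactly three.
\end{Ex}

\begin{Prop}\label{prop:pair_to_curve}
Let $(f,g)$ be a normalised $n$-contact pair. Write $f=A/B$ with $A,B\in\CC[x]$ coprime, and write $g(U/V)=P(U,V)/Q(U,V)$ with $P$, $Q$ coprime binary forms of degree $n$. Then
\[
F(x,y):=x\,Q(A+y^n,B)-P(A+y^n,B)
\]
is the affine equation of a curve of type $n$.
\end{Prop}

\begin{proof}
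Set $G(x,Y):=xQ(A+Y,B)-P(A+Y,B)$, so that $F(x,y)=G(x,y^n)$.

\subsubsection*{Degree}
Since $A$ and $B$ have degree at most $n$, we have $\deg F\leq n^2+1$. The fraction $g\circ f=P(A,B)/Q(A,B)$ is in lowest terms. The roots of $F(x,0)=G(x,0)$ are therefore the finite fixed points of $g\circ f$, with the same multiplicities. By~\eqref{item:infinity} all of the fixed points are finite, so $\deg F=n^2+1$.

\subsubsection*{Irreducibility}
The polynomial $xQ(w,1)-P(w,1)$ is linear in $x$ with coprime coefficients, and has degree $n$ in $w$. Hence it is irreducible in $\CC(x)[w]$. We obtain $G$ from it by substituting $w=(A+Y)/B$ and multiplying by $B^n$, so $G$ is irreducible in $\CC(x)[Y]$.

We claim that $G(x_0,Y)$ is not identically zero for any $x_0\in\CC$. If $B(x_0)\neq0$ this holds because the form $x_0Q-P$ is non-zero. If $B(x_0)=0$ then
\[
G(x_0,Y)=\big(x_0Q(1,0)-P(1,0)\big)\big(A(x_0)+Y\big)^n.
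\]
The first factor is non-zero because $g(\infty)=g(f(x_0))\neq x_0$, by~\eqref{item:avoid}. Thus $G$ is irreducible in $\CC[x,Y]$.

Let $\xi_0$ be the simple fixed point of $g\circ f$. At $(\xi_0,0)$ we have $F=0$ and $\partial F/\partial x\neq0$, so exactly one irreducible factor $F_1$ of $F$ vanishes there. This point is fixed by $y\mapsto\zeta y$, so $F_1(x,\zeta y)$ is a scalar multiple of $F_1(x,y)$. The scalar is $1$, because $F_1(x,0)$ is not identically zero. It follows that $F_1$ and $F/F_1$ are both polynomials in $x$ and $y^n$. Since $G$ is irreducible, $F/F_1$ is constant.

\subsubsection*{Singular points off the axis}
Let $\eta$ be one of the $n$ roots of $B$. Then $A(\eta)\neq0$, so the equation $y_0^n=-A(\eta)$ has $n$ solutions, all non-zero. The root $\eta$ is simple by~\eqref{item:poles}, so $U=A+y^n$ and $V=B$ are local coordinates at $(\eta,y_0)$. In these coordinates
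\[
F=\eta\,Q(U,V)-P(U,V)+\text{terms of degree greater than $n$}.
\]
The form $\eta Q-P$ has $n$ distinct linear factors, because $\eta$ is not a critical value of $g$. This gives $n^2$ ordinary $n$-fold points.

\subsubsection*{Singular points on the axis}
Let $\xi$ be a fixed point of $g\circ f$ of multiplicity $n$. Then $B(\xi)\neq0$ by~\eqref{item:avoid}, and near $(\xi,0)$ we have
\[
G(x,Y)=Q(A+Y,B)\,\Big(x-g\big(f(x)+Y/B\big)\Big).
\]
The first factor does not vanish at $(\xi,0)$, since $g(f(\xi))=\xi$ is finite. Furthermore $g'(f(\xi))f'(\xi)=1$, so $g'(f(\xi))\neq0$. Hence $\partial G/\partial Y\neq0$ at $(\xi,0)$, and
\[
F=\lambda(x-\xi)^n+\mu y^n+\text{terms of degree greater than $n$},\qquad\lambda\mu\neq0.
\]
This gives a further $n$ ordinary $n$-fold points.
\end{proof}

\begin{Prop}\label{prop:curve_to_pair}
If some curve of type $n$ is invariant under a homology of order $n$, then an $n$-contact pair exists.
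\end{Prop}

\begin{proof}
Let $C$ be the curve. Choose coordinates in which the homology is $y\mapsto\zeta y$ and the line $z=0$ contains no singular point of $C$, except possibly the centre. The homology multiplies the affine equation $F$ of $C$ by a scalar, and $y$ does not divide $F$. Thus $F=G(x,y^n)$, where $G$ is irreducible and every monomial $x^iY^j$ of $G$ satisfies
\begin{equation}\label{eq:newton}
i+nj\leq n^2+1.
\end{equation}
The multiplicity of $C$ at the centre is $n^2+1-n\deg_YG$. This is congruent to $1$ modulo $n$, and must be one of $0$, $1$, $n$. Hence the centre is a smooth point of $C$, and $\deg_YG=n$.

By B\'ezout's theorem at most $n$ of the singular points lie on the axis. At least $n^2$ lie off it, where the map $(x,y)\mapsto(x,y^n)$ is unramified of degree $n$. We can therefore choose $n$ distinct points $(\eta_j,Y_j)$, with $Y_j\neq0$, at which $G$ has multiplicity $n$. Each polynomial $G(\eta_j,Y)$ is non-zero and has degree at most $n$, so
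\begin{equation}\label{eq:fibre}
G(\eta_j,Y)=\gamma_j(Y-Y_j)^n,\qquad\gamma_j\neq0.
\end{equation}
In particular the $\eta_j$ are distinct. Set $B:=\prod_j(x-\eta_j)$, and let $A$ be the polynomial of degree less than $n$ with $A(\eta_j)=-Y_j$ for all $j$. Then $f:=A/B$ has degree $n$.

By Lemma~\ref{lem:mutation}, the mutation $G^\flat$ is a polynomial. By~\eqref{eq:newton}, $G(x,Bw-A)$ has degree at most $n^2+1$ in $x$. Since $B^n$ has degree $n^2$, we obtain
\[
G^\flat=xQ(w)-P(w)\qquad\text{for some $P,Q\in\CC[w]$.}
\]
This is irreducible of degree $n\geq2$ in $\CC(x)[w]$. Thus $P$ and $Q$ have no common root, and $g:=P/Q$ has degree $n$.

The curve $\{G^\flat=0\}$ is the graph $x=g(w)$, which is smooth. It is isomorphic to $\{G=0\}$ over the locus $B\neq0$. Together with~\eqref{eq:fibre}, this shows that the points $(\eta_j,Y_j)$ are the only singular points of $\{G=0\}$. Hence $C$ has exactly $n^2$ singular points off the axis, and exactly $n$ on it.

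Let $(\xi,0)$ be one of the latter. The tangent cone there has the form $\lambda(x-\xi)^n+\mu y^n$, and $\lambda\neq0$ because the point is ordinary. So
\[
G(x,0)=B^n\big(xQ(f)-P(f)\big)
\]
vanishes to order exactly $n$ at $\xi$. We have $B(\xi)\neq0$ by~\eqref{eq:fibre}. We also have $Q(f(\xi))\neq0$, since otherwise $f(\xi)$ would be a common root of $P$ and $Q$. Thus $\xi$ is a fixed point of $g\circ f$ of multiplicity exactly $n$.
\end{proof}

\section{Counting Critical Values}

We now regard $g\circ f$ as a dynamical system. We need the following classical result: see~\cite[\S10]{Mil}.

\begin{Thm}[Leau, Fatou]\label{thm:fatou}
Let $R$ be a rational function of degree at least two, and let $\xi$ be a fixed point of $R$ of multiplicity $m\geq2$. Then there are $m-1$ pairwise disjoint open subsets of $\PP^1$, the immediate basins of $\xi$, such that each is mapped into itself by $R$, consists of points whose orbits converge to $\xi$, and contains a critical point of $R$.
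\end{Thm}

Khavinson--\'Swi\c{a}tek~\cite{KS} and Khavinson--Neumann~\cite{KN} used the analogous theorem for attracting fixed points to bound the number of zeros of certain harmonic functions. We argue in the same spirit. Although $g\circ f$ has $2n^2-2$ critical points, counted with multiplicity, it has few critical values.

\begin{Prop}\label{prop:bound}
Let $f$ and $g$ be rational functions of degree $n$, and let $m_1,\ldots,m_\ell$ be the multiplicities of the fixed points of $R:=g\circ f$. Then
\[
\sum_{i=1}^\ell(m_i-1)\leq4n-4.
\]
If equality holds, then the orbit under $R$ of every critical value of $g$ converges to a multiple fixed point.
\end{Prop}

\begin{proof}
The critical values of $R$ are the critical values of $g$, together with the images under $g$ of the critical values of $f$. There are at most $2(2n-2)$ of them. Theorem~\ref{thm:fatou} provides $\sum_i(m_i-1)$ immediate basins. These are pairwise disjoint, since an orbit has at most one limit. Each contains a critical point and is mapped into itself, so each contains a critical value. This proves the inequality. If equality holds then every critical value of $R$ lies in one of the basins.
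\end{proof}

\begin{Cor}\label{cor:four}
If an $n$-contact pair exists then $n\leq4$. A $4$-contact pair gives equality in Proposition~\ref{prop:bound}.
\end{Cor}

\begin{proof}
For an $n$-contact pair the inequality reads $n(n-1)\leq4(n-1)$.
\end{proof}

\section{Quadruple Points}

\subsection{A pair with rotational symmetry}
Consider the odd rational functions
\begin{equation}\label{eq:pair}
f(x):=\frac{x(ax^2+b)}{x^4+cx^2+1},\qquad g:=-f,
\end{equation}
where $a,b,c\in\CC$ and $a\neq0$. They have degree four provided that
\begin{equation}\label{eq:resultant}
a^2+b^2-abc\neq0,
\end{equation}
which we assume. The rotation $(x,w)\mapsto(w,-x)$ exchanges the graphs
\[
\Gamma_1:=\{w=f(x)\},\qquad\Gamma_2:=\{x=g(w)\}.
\]
The multiplicity of $\xi$ as a fixed point of $g\circ f$ is the intersection multiplicity of $\Gamma_1$ and $\Gamma_2$ at $(\xi,f(\xi))$. The symmetry allows us to read off these multiplicities from a single quartic polynomial. Set
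\[
L(q):=cq-2a,\qquad M(q):=q-b,\qquad\Psi(q):=(q^2+4)M^2-(aq+2c)LM+L^2.
\]
Expanding gives
\begin{equation}\label{eq:Psi}
\begin{split}
\Psi(q)=q^4&-(2b+ac)\,q^3+(b^2+abc+2a^2-c^2+4)\,q^2\\
&+2b(c^2-a^2-4)\,q+4(a^2+b^2-abc).
\end{split}
\end{equation}

\begin{Lemma}\label{lem:quartic}
Suppose that $\Psi(q)=(q-r)^4$, where $r\neq b$ and $r^2\neq-4$. Then $(f,g)$ is a $4$-contact pair, and the multiple fixed points of $g\circ f$ are non-zero.
\end{Lemma}

\begin{proof}
The map $(x,w)\mapsto(t,v):=(w/x,xw)$ is an unramified double cover of $(\CC^\times)^2$ by itself. On this torus the graphs are the zero loci of
\begin{align*}
\Phi_1&:=\frac{t}{x}\Big(w(x^4+cx^2+1)-x(ax^2+b)\Big)=v^2+(ct-a)v+t^2-bt,\\
\Phi_2&:=\frac{1}{xt^2}\Big(x(w^4+cw^2+1)+w(aw^2+b)\Big)=v^2+(ct^{-1}+a)v+t^{-2}+bt^{-1}.
\end{align*}
Set $p:=t+t^{-1}$ and $q:=t-t^{-1}$, so that $p^2=q^2+4$. Then
\[
\Phi_1-\Phi_2=Lv+pM,\qquad\Phi_1+\Phi_2=2v^2+cpv+qM+2.
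\]
Where $L\neq0$, the first equation gives $v=-pM/L$. We substitute this into the second and use $qL-cp^2=-2(aq+2c)$, to find
\[
L^2(\Phi_1+\Phi_2)=2p^2M^2+LM(qL-cp^2)+2L^2=2\Psi(q).
\]

Since $r^2\neq-4$, the equation $q=r$ has two solutions $t$. At each of them $p\neq0$, and so $dq/dt=p/t\neq0$. We have $M(r)\neq0$ by assumption. We also have $L(r)\neq0$, for otherwise $\Psi(r)=(r^2+4)M(r)^2\neq0$. Thus $v=-pM/L$ is finite and non-zero, and $\Phi_1$ and $\Phi_2$ meet with multiplicity exactly four at two points $(t,v)$ of the torus. Above these lie four points of $(\CC^\times)^2$ at which $\Gamma_1$ and $\Gamma_2$ meet with multiplicity exactly four. They have distinct $x$-coordinates, because they lie on the graph $\Gamma_1$.
\end{proof}

\subsection{Solving for the coefficients}
Let $k$ be any root of
\[
h(k):=2k^4-10k^3+21k^2-20k+8.
\]
Since $h(0)=8$ and $h(1)=1$, we have $k\neq0,1$. Set
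\[
\alpha:=k^3-4k^2+6k-2,\qquad\beta:=2k^2-2k+1.
\]
The polynomial identity $\alpha(\alpha-2)\beta+k^2=(k-1)^4h(k)$ gives
\begin{equation}\label{eq:key}
\alpha(\alpha-2)\beta=-k^2.
\end{equation}
In particular $\alpha$ and $\beta$ are non-zero. We can therefore choose non-zero numbers $r$ and $a$, and then define $b$ and $c$, so that
\begin{equation}\label{eq:coefficients}
r^2=\frac{8(k-1)\beta}{k},\qquad a^2=\frac{\alpha r^2}{k},\qquad b=kr,\qquad c=\frac{2(2-k)r}{a}.
\end{equation}

\begin{Prop}\label{prop:four}
With the coefficients~\eqref{eq:coefficients}, the pair~\eqref{eq:pair} is a normalised $4$-contact pair.
\end{Prop}

\begin{proof}
Using $k(k-2)^2=\alpha-2(k-1)$, and then~\eqref{eq:key}, we obtain
\begin{equation}\label{eq:c}
c^2=\frac{4k(k-2)^2}{\alpha}=4-\frac{8(k-1)}{\alpha}=4+\frac{(\alpha-2)r^2}{k}.
\end{equation}
Hence $c^2-a^2-4=-2r^2/k$. The coefficients in~\eqref{eq:Psi} are now
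\begin{align*}
2b+ac&=2kr+2(2-k)r=4r,\\
b^2+abc+2a^2-c^2+4&=r^2\Big(k^2+2k(2-k)+\frac{\alpha+2}{k}\Big)=6r^2,\\
2b(c^2-a^2-4)&=-4r^3,\\
4(a^2+b^2-abc)&=4r^2\Big(\frac{\alpha}{k}+3k^2-4k\Big)=\frac{8(k-1)\beta}{k}\,r^2=r^4.
\end{align*}
The last line shows that~\eqref{eq:resultant} holds, and together the four lines give $\Psi(q)=(q-r)^4$.

We have $r\neq b$ because $k\neq1$. Furthermore
\[
r^2+4=\frac{4(2k-1)(2k^2-3k+2)}{k}.
\]
The factor $2k-1$ is non-zero because $h(1/2)=17/8$. For the other factor we use the identity
\[
4h(k)=(2k^2-3k+2)(4k^2-14k+17)-(k+2).
\]
A common root of $h$ and $2k^2-3k+2$ would equal $-2$, which is not a root of the quadratic. Thus $r^2\neq-4$, and Lemma~\ref{lem:quartic} shows that $(f,g)$ is a $4$-contact pair.

It remains to show that the pair is normalised. By~\eqref{eq:c} we have $c^2\neq4$, so $f$ has four distinct poles in $\CC$, none of them zero. Let $R=g\circ f$. Both $f$ and $g$ vanish at $0$ and at $\infty$. Hence $R$ sends $0$, $\infty$ and every pole of $f$ to $0$, and so neither $\infty$ nor a pole of $f$ is fixed. By Lemma~\ref{lem:quartic}, $0$ is the simple fixed point of $R$. The orbit of a pole of $f$ therefore does not converge to a multiple fixed point. By Corollary~\ref{cor:four} and Proposition~\ref{prop:bound}, no pole of $f$ is a critical value of $g$.
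\end{proof}

Applying Proposition~\ref{prop:pair_to_curve} to this pair answers Question~\ref{qu:main}.

\begin{Thm}\label{thm:seventeen}
Let $a$, $b$, $c$ be as in~\eqref{eq:coefficients}, and set
\[
U:=y^4+ax^3+bx,\qquad V:=x^4+cx^2+1.
\]
Then the equation
\[
x\,(U^4+cU^2V^2+V^4)+UV(aU^2+bV^2)=0
\]
defines an irreducible rational curve of degree $17$ in $\PP^2$ whose singularities are exactly $20$ ordinary quadruple points.
\end{Thm}

\noindent Sixteen of the quadruple points are the solutions of $U=V=0$, and the other four lie on the line $y=0$.

\begin{Thm}\label{thm:classification}
Let $n\geq2$. There exists a curve of type $n$ that is invariant under a homology of order $n$ if and only if $n\leq4$.
\end{Thm}

\begin{proof}
By Propositions~\ref{prop:pair_to_curve} and~\ref{prop:curve_to_pair}, such a curve exists if and only if an $n$-contact pair does. Examples~\ref{eg:two} and~\ref{eg:three} and Proposition~\ref{prop:four} provide pairs for $n=2,3,4$. By Corollary~\ref{cor:four} there are none for $n\geq5$.
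\end{proof}

\section{Remarks on Higher Multiplicity}

Theorem~\ref{thm:classification} concerns curves with a symmetry. For large $n$ this hypothesis can be dropped, by a standard use of the logarithmic Bogomolov--Miyaoka--Yau inequality. That inequality states that if $D$ is a smooth curve on a smooth projective surface $X$, and some positive multiple of $K_X+D$ is effective, then
\[
(K_X+D)^2\leq3\,e(X\setminus D),
\]
where $e$ is the topological Euler characteristic: see~\cite{Sak,Miy} and~\cite[Theorem~0.1]{Lan}.

\begin{Prop}\label{prop:BMY}
There is no curve of type $n$ for $n\geq7$.
\end{Prop}

\begin{proof}
Suppose that $C$ is of type $n\geq7$. Let $X$ be the blow-up of $\PP^2$ at the singular points of $C$. Write $E$ for the sum of the exceptional curves, and $H$ for the pull-back of a line. The strict transform $D\sim(n^2+1)H-nE$ is a smooth rational curve, and
\[
n(K_X+D)\sim(n^2-3n+1)H+(n-1)D
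\]
is effective. We have
\[
(K_X+D)^2=(n^2-2)^2-(n^2+n)(n-1)^2=n^3-3n^2-n+4
\]
and $e(X\setminus D)=n^2+n+1$. The inequality gives $n^3-6n^2-4n+1\leq0$, which is false for $n\geq7$.
\end{proof}

For $n=5$ and $n=6$ this inequality holds, and the obstruction in Theorem~\ref{thm:classification} comes from Proposition~\ref{prop:bound} alone. We have not decided whether there are curves of these two types with no homology of order $n$. The count of parameters from the introduction gives $-21$ and $-66$ respectively, and we expect that there are none.

\begin{Conj}
A curve of type $n$ exists if and only if $n\leq4$.
\end{Conj}

\begin{thebibliography}{CKPT21}

\bibitem[ACGK12]{ACGK}
M.~Akhtar, T.~Coates, S.~Galkin, and A.~M. Kasprzyk, \emph{Minkowski polynomials and mutations}, SIGMA \textbf{8} (2012), Paper 094.

\bibitem[CKPT21]{CKPT}
T.~Coates, A.~M. Kasprzyk, G.~Pitton, and K.~Tveiten, \emph{Maximally mutable Laurent polynomials}, Proc. R. Soc. A \textbf{477} (2021), 20210584.

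\bibitem[DHS22]{DHS}
A.~Dimca, B.~Harbourne, and G.~Sticlaru, \emph{On the Bounded Negativity Conjecture and singular plane curves}, Mosc. Math. J. \textbf{22} (2022), 427--450.

\bibitem[KN06]{KN}
D.~Khavinson and G.~Neumann, \emph{On the number of zeros of certain rational harmonic functions}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1077--1085.

\bibitem[K\'S03]{KS}
D.~Khavinson and G.~\'Swi\c{a}tek, \emph{On the number of zeros of certain harmonic polynomials}, Proc. Amer. Math. Soc. \textbf{131} (2003), 409--414.

\bibitem[Lan03]{Lan}
A.~Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. (3) \textbf{86} (2003), 358--396.

\bibitem[Mil06]{Mil}
J.~Milnor, \emph{Dynamics in one complex variable}, third ed., Annals of Mathematics Studies, vol. 160, Princeton University Press, 2006.

\bibitem[Miy84]{Miy}
Y.~Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. \textbf{268} (1984), 159--171.

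\bibitem[Ore26]{Ore}
S.~Yu. Orevkov, \emph{On curves of degree 10 with 12 triple points}, arXiv:2601.07809, 2026.

\bibitem[Sak80]{Sak}
F.~Sakai, \emph{Semi-stable curves on algebraic surfaces and logarithmic pluricanonical maps}, Math. Ann. \textbf{254} (1980), 89--120.

\end{thebibliography}

\end{document}
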